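\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aeps}{\eps^{\frac{d}{d-2}}}
\newcommand{\Wl}{W^{\mathrm{loc}}_\eps}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Optimal convergence rates for the Poisson problem in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We determine the order of the homogenization error for the Dirichlet Laplacian in a domain of $\R^d$, $d\geq3$, from which many small random balls are removed. The centres form a lattice or a Poisson point process. The radii are i.i.d., may be unbounded, and need only have a finite moment of order $d-2$. We construct an explicit nonlocal corrector and bound the mean square $H^1$-error by an explicit functional of the law of the radii. With enough moments, the rate is $\eps^{3/2}$ for $d=3$, $\eps^2|\log\eps|^{1/2}$ for $d=4$ and $\eps^{d/(d-2)}$ for $d\geq5$. Unless the holes are periodic, the same functional gives the exact order of the $L^2$-error and, under a mild tail condition, no corrector does better. We also find the optimal exponent for the classical local corrector.

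\section{Introduction}

This paper concerns the size of the homogenization error for the Poisson equation in a bounded smooth domain $D\subset\R^d$, $d\geq3$, with Dirichlet conditions on many small random balls. The balls come from a marked point process $(\Phi,\mathcal R)$. The centres $\Phi$ form the lattice $\Z^d$ or a Poisson process of intensity $\lambda$, and the marks $\mathcal R=\{\rho_z\}_{z\in\Phi}$ are independent copies of a positive random variable $\rho$. With $\Phi^\eps(D):=\{z\in\Phi:\eps z\in D\}$, we set
\begin{equation}\label{holes}
r_z:=(\aeps\rho_z)\wedge1,\qquad H^\eps:=\bigcup_{z\in\Phi^\eps(D)}\overline{B_{r_z}(\eps z)},\qquad D^\eps:=D\setminus H^\eps .
\end{equation}
Let $u_\eps\in H^1_0(D^\eps)$, extended by zero, solve
\begin{equation}\label{Peps}
-\Delta u_\eps=f\quad\text{in }D^\eps .
\end{equation}
Giunti, H\"ofer and Vel\'azquez \cite{GHV} showed that, if $\E[\rho^{d-2}]<\infty$, then almost surely $u_\eps$ converges weakly in $H^1_0(D)$ to the solution $u\in H^1_0(D)$ of
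\begin{equation}\label{Phom}
-\Delta u+C_0u=f\quad\text{in }D,\qquad C_0:=c_d\lambda\,\E[\rho^{d-2}].
\end{equation}
Here $c_d:=(d-2)\mathcal H^{d-1}(S^{d-1})$, and $\lambda:=1$ for the lattice. Giunti \cite{G} quantified this convergence under the assumption
\begin{equation}\label{moment}
\E[\rho^{d-2+\beta}]<\infty,\qquad\beta>0 .
\end{equation}
For a corrector that differs from $1$ only near isolated holes, \cite[Theorem 2.1]{G} bounds the $H^1$-error in root mean square by $\eps^{\frac{d}{d^2-4}(\beta\wedge(d-2))}$. This holds for the lattice and, with an extra factor $|\log\eps|$, for the Poisson process in $d=3$. The exponent never exceeds $\frac d{d+2}$.

\medskip

We find the optimal rate, for both processes and in every dimension. Let $\beta_*:=(d-2)\wedge2$. For an explicit corrector $W_\eps$ that does not depend on $f$, we prove that \eqref{moment} implies
\begin{equation}\label{rates}
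\E\bigl[\|u_\eps-W_\eps u\|_{H^1_0(D)}^2+\|u_\eps-u\|_{L^2(D)}^2\bigr]^{\frac12}\leq C\begin{cases}
\eps^{\frac{d}{2(d-2)}\beta}&\text{if }\beta<\beta_*,\\
\eps^{\frac32}&\text{if }\beta\geq\beta_*,\ d=3,\\
\eps^2|\log\eps|^{\frac12}&\text{if }\beta\geq\beta_*,\ d=4,\\
\eps^{\frac d{d-2}}&\text{if }\beta\geq\beta_*,\ d\geq5 .
\end{cases}
\end{equation}
In $d=3$, for instance, the exponent $\frac35(\beta\wedge1)$ becomes $\frac32(\beta\wedge1)$. Estimate \eqref{rates} follows from a bound valid for every law with $\E[\rho^{d-2}]<\infty$ (Theorem \ref{t.main}). We complement it with matching lower bounds, one of which holds for arbitrary correctors (Theorem \ref{t.lower}). For the corrector of \cite{G}, with its cut-off on the radii relaxed, we show that the optimal exponent is $1\wedge\frac\beta{d-2}$ (Theorem \ref{t.local}).

\medskip

The quantity behind \eqref{rates} is the $L^2$-norm of the capacitary potential of a single hole. For a ball of radius $s$, its square on a bounded set is of order $s^2$, $s^4|\log s|$ or $s^d$, according as $d=3$, $d=4$ or $d\geq5$. The mean square error is the sum of these contributions over the $\eps^{-d}$ holes. In $d=3$ it comes from the far field of the holes, and in $d\geq5$ from their volume.

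\medskip

The qualitative theory goes back to \cite{MK,RT,PV,CM}; see \cite{S} for a recent extension of \cite{GHV} to holes of general shape. For periodic holes, Kacimi and Murat \cite{KM} obtained the rate $\eps$ with the oscillating test function of \cite{CM} as corrector, and operator estimates are given in \cite{KP}.

The sharpest earlier results for random holes concern $n$ equal balls with i.i.d.\ centres, where $n$ corresponds to $\eps^{-d}$. In $\R^3$, Figari, Orlandi and Teta \cite{FOT} proved a central limit theorem in the presence of a large massive term. H\"ofer and Jansen \cite{HJ} removed that term and also treated the Stokes system. They obtained the $L^2_{\mathrm{loc}}$-rate $n^{-1/2}$ on the event that all balls are well separated, and noted that bounded random radii can be included. Thus the exponent $\frac32$ for the $L^2$-error with bounded radii is due to these works. Two questions left open in \cite{HJ} are a mean square bound without the separation event and the case $d\geq4$. For the latter, the authors observe the obstruction given by the volume of the holes and predict that $d=4$ is borderline. Our theorems answer both questions on the rate for the Laplacian in the model \eqref{holes}, where the balls may form large clusters. More recently, Biskup and Fukushima \cite{BF} proved a central limit theorem in all $d\geq2$ for the eigenvalues, centred at their means, again for equal balls.

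\subsection*{Organization of the paper}
Section \ref{s.main} contains the assumptions, the three theorems and an outline of the arguments. The theorems are proved in Sections \ref{s.upper}, \ref{s.lower} and \ref{s.local}. Elementary estimates and quoted results are collected in Section \ref{s.aux}.

\section{Setting and main results}\label{s.main}

Throughout, $d\geq3$, $D\subset\R^d$ is a bounded smooth domain, $\eps\in(0,\frac12]$, and:
\begin{itemize}
\item[(i)] $\Phi=\Z^d$ (and $\lambda=1$), or $\Phi=\mathrm{Poi}(\lambda)$ is a Poisson point process of intensity $\lambda>0$;
\item[(ii)] the marks are independent copies of $\rho>0$, independent of $\Phi$;
\item[(iii)] $m:=\E[\rho^{d-2}]<\infty$.
\end{itemize}

\subsection*{Notation}
Sums and maxima over $z$ or $w$ run over $\Phi^\eps(D)$. We write $r:=(\aeps\rho)\wedge1$, $B_s:=B_s(0)$ and $\|\cdot\|_{H^1_0(D)}:=\|\nabla\cdot\|_{L^2(D)}$. For a random vector, $\Var Y:=\E|Y-\E Y|^2$. The uniform probability measure on $\partial B_s$ is $\sigma_s$. The fundamental solution of $-\Delta$ and the capacitary potential of $B_s$ are
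\[
G(x):=c_d^{-1}|x|^{2-d},\qquad h_s(x):=1\wedge(s/|x|)^{d-2}.
\]
Constants in $\lesssim$ depend only on $d$, $D$, $\lambda$ and positive upper and lower bounds for $m$, unless we say otherwise.

\subsection{Main results}
If $\Phi=\mathrm{Poi}(\lambda)$, let $U^\eps:=D$. If $\Phi=\Z^d$, let $U^\eps$ be the union of the cells $Q_z:=\eps z+\eps[-\frac12,\frac12)^d$, $z\in\Phi^\eps(D)$. Our corrector is the Lipschitz function
\begin{equation}\label{corrector}
W_\eps:=1-S_\eps,\qquad S_\eps:=\sum_zp_z-C_0\,G*\1_{U^\eps},\qquad p_z:=h_{r_z}(\cdot-\eps z).
\end{equation}
To describe the rate, we set for $s\in(0,1]$
\[
\chi(s):=\begin{cases}s^2&\text{if }d=3,\\ s^4\log(e/s)&\text{if }d=4,\\ s^d&\text{if }d\geq5,\end{cases}
\]
and define
\begin{equation}\label{Theta}
\Theta_\eps^2:=\tau_\eps^2+b_\eps^2,\qquad\tau_\eps^2:=\eps^{-d}\,\E[\chi(r)],\qquad b_\eps:=\E\bigl[(\rho^{d-2}-\eps^{-d})_+\bigr].
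\end{equation}
The term $b_\eps$ measures the capacity lost by truncating the radii at $1$: we have $m_\eps:=\eps^{-d}\E[r^{d-2}]=m-b_\eps$. By dominated convergence, (iii) implies $\Theta_\eps\to0$.

\begin{thm}\label{t.main}
Assume (i)--(iii). There is a random variable $X_\eps$ with $\E[X_\eps^2]\lesssim\Theta_\eps^2$ such that, for all $f\in L^\infty(D)$,
\[
\|u_\eps-W_\eps u\|_{H^1_0(D)}+\|u_\eps-u\|_{L^2(D)}\lesssim X_\eps\|f\|_{L^\infty(D)} .
\]
If \eqref{moment} holds, then $\Theta_\eps$ is bounded by the right-hand side of \eqref{rates}, with $C$ depending only on $d$, $\beta$ and $\E[\rho^{d-2+\beta}]$.
\end{thm}

We call the model \emph{non-periodic} if $\Phi=\mathrm{Poi}(\lambda)$ or if $\rho$ is not almost surely constant. In part (b) of the next theorem we also assume that, for some $K,\gamma>0$,
\begin{equation}\label{tail}
\P(\rho>st)\leq Ks^{-(d-2+\gamma)}\,\P(\rho>t)\qquad\text{for all }s,t\geq1 .
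\end{equation}
This holds for all bounded laws and for the Pareto laws $\P(\rho>t)=t^{-(d-2+\gamma)}$, $t\geq1$.

\begin{thm}\label{t.lower}
Assume (i)--(iii), and let the model be non-periodic.
\begin{itemize}
\item[(a)] For every nonzero $f\in L^\infty(D)$ there is $c>0$ such that, for all small $\eps$,
\[
\E\bigl[\|u_\eps-u\|_{L^2(D)}^2\bigr]\geq c\,\Theta_\eps^2 .
\]
\item[(b)] Assume also \eqref{tail}. There are $f^0,\dots,f^d\in C_c^\infty(D)$ and $c>0$ such that, for all small $\eps$ and every random function $V\in H^1(D)$, the corresponding solutions of \eqref{Peps} and \eqref{Phom} satisfy
\[
\max_{0\leq k\leq d}\E\bigl[\|u^k_\eps-Vu^k\|_{H^1_0(D)}^2\bigr]\geq c\,\Theta_\eps^2 .
\]
\end{itemize}
\end{thm}

Finally, we recall the local corrector. Let $R_z:=\frac\eps4\bigl(1\wedge\min_{w\neq z}|w-z|\bigr)$, and call $z$ \emph{good} if $2\sqrt d\,r_z\leq R_z$. We set
\begin{equation}\label{local}
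\Wl:=1-\sum_{z\text{ good}}\hat p_z,\qquad\hat p_z:=\frac{(p_z-\theta_z)_+}{1-\theta_z},\qquad\theta_z:=\Bigl(\frac{r_z}{R_z}\Bigr)^{d-2}.
\end{equation}
This is the corrector of \cite[Section 2.1]{G} with the parameter $\delta$ of that paper set to $0$.

\begin{thm}\label{t.local}
Assume (i)--(iii), and let $f\in L^\infty(D)$.
\begin{itemize}
\item[(a)] If \eqref{moment} holds, then $\E\bigl[\|u_\eps-\Wl u\|_{H^1_0(D)}^2\bigr]^{\frac12}\leq C\eps^{1\wedge\frac\beta{d-2}}$.
\item[(b)] If the model is non-periodic and $f\neq0$, then for all small $\eps$
\[
\E\bigl[\|u_\eps-\Wl u\|_{H^1_0(D)}^2\bigr]\geq c\,\eps^2\,\E\bigl[\rho^{2(d-2)}\1_{r\leq\eps}\bigr]-C\Theta_\eps^2 .
\]
\end{itemize}
The constants $c,C>0$ do not depend on $\eps$.
\end{thm}

\begin{rem}
None of the exponents can be improved. Restricting the expectation in $\tau_\eps$ to a compact range of $\rho$ shows that, for every law, $\Theta_\eps$ is at least a multiple of the rate given in \eqref{rates} for $\beta\geq\beta_*$. The Pareto law with parameter $\gamma$ satisfies \eqref{moment} for all $\beta<\gamma$ and has $\Theta_\eps^2\geq\eps^{-d}\P(r=1)=\eps^{\frac{d\gamma}{d-2}}$.

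Likewise, the lower bound in Theorem \ref{t.local}, (b) is of order $\eps^2$ if \eqref{moment} holds with $\beta=d-2$, and of order $\eps^{\frac{2\gamma}{d-2}}$ for the Pareto law with $\gamma<d-2$. In both cases $\Theta_\eps^2$ is negligible, by Theorem \ref{t.main}.
\end{rem}

\subsection{Ideas of the proofs}
In \cite{KM,G} the corrector vanishes on the holes it accounts for and solves the equation $-\Delta W=C_0$ only approximately. We reverse these roles. The function $W_\eps$ solves $-\Delta W_\eps=C_0\1_{U^\eps}$ exactly outside the holes, but does not vanish on them. Superpositions of one-hole potentials are a classical tool and underlie the approximations in \cite{FOT,HJ}. The approximation in \cite{HJ} is more accurate than $W_\eps u$ in its setting, but it is not the product of $u$ with a function independent of $f$.

The main step is to repair the boundary values when the holes overlap. On $H^\eps$ we have $\max_zp_z=1$, so $-W_\eps$ agrees there with $S_\eps-\max_zp_z$. Near any given hole, this function is controlled by the potentials of the \emph{other} holes and the background term. Cutting it off gives an extension whose energy is a sum over the holes, and independence reduces each term to a variance. No mesoscopic covering and no separate treatment of clusters is needed.

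For the lower bounds, Theorem \ref{t.main} shows that the increments of $u_\eps/u$ over a short distance are close to those of $-S_\eps$, whose variance is explicit. To handle arbitrary correctors, we compare the problems with homogenized solutions $u$ and $x_ku$, which eliminates $V$.

\section{Proof of Theorem \ref{t.main}}\label{s.upper}

We write $S=S_\eps$, $W=W_\eps$ and $U=U^\eps$. For $z\in\Phi^\eps(D)$, let $S^z:=S-p_z$ and
\[
A_z:=|S^z|^2+\sum_{w\neq z}p_w^2,\qquad A_z':=|\nabla S^z|^2+\sum_{w\neq z}|\nabla p_w|^2,\qquad
I_\eps:=\sum_z\int_{B_{2r_z}(\eps z)}\bigl(r_z^{-2}A_z+A_z'\bigr).
\]

\subsection{Quenched estimates for the homogenization error}

\begin{lem}\label{l.quenched}
For every realization and every $f$ with $\|f\|_{L^\infty(D)}\leq1$,
\[
\|u_\eps-Wu\|_{H^1_0(D)}^2+\|u_\eps-u\|_{L^2(D)}^2\lesssim X_\eps^2:=\eps^5+\|S\|_{L^2(D)}^2+I_\eps .
\]
\end{lem}

\begin{proof}
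The maximum principle and $W^{2,p}$-estimates give $\|u\|_{C^1(\overline D)}+\|\Delta u\|_{L^\infty(D)}\lesssim1$. Let $e_\eps:=u_\eps-Wu$. Since $u_\eps-u=e_\eps-Su$, it suffices to estimate $e_\eps$.

\smallskip
\emph{Step 1: the equation.} This computation follows \cite{KM,G}. Let $\phi\in H^1_0(D^\eps)$. Each $p_z$ is harmonic in $D^\eps$, so $\int\nabla W\cdot\nabla(u\phi)=C_0\int_{U\cap D}u\phi$. Moreover,
\[
\int\nabla(Wu)\cdot\nabla\phi=\int\nabla W\cdot\nabla(u\phi)+\int\phi\,\nabla S\cdot\nabla u+\int(1-S)\nabla u\cdot\nabla\phi .
\]
We integrate by parts in the middle term and use \eqref{Peps} and \eqref{Phom} to get
\[
\int\nabla e_\eps\cdot\nabla\phi=C_0\int_{D\setminus U}u\phi+\int S\,(2\nabla u\cdot\nabla\phi+\phi\,\Delta u).
\]
The set $D\setminus U$ lies within distance $\sqrt d\,\eps$ of $\partial D$. It therefore has measure $\lesssim\eps$, and $|u|\lesssim\eps$ on it. Hardy's inequality gives $\|\phi\|_{L^2(D\setminus U)}\lesssim\eps\|\phi\|_{H^1_0(D)}$. Hence
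\begin{equation}\label{residual}
\Bigl|\int\nabla e_\eps\cdot\nabla\phi\Bigr|\lesssim\bigl(\eps^{\frac52}+\|S\|_{L^2(D)}\bigr)\|\phi\|_{H^1_0(D)} .
\end{equation}

\smallskip
\emph{Step 2: the boundary values.} We construct a Lipschitz function $\xi$ with
\begin{equation}\label{xi}
\xi=-W\ \text{ on }H^\eps,\qquad\|\xi\|_{H^1(\R^d)}^2\lesssim I_\eps .
\end{equation}
With the convention that an empty maximum is $0$, let
\[
\xi:=\eta T,\qquad T:=S-\max_zp_z,\qquad\eta(x):=\max_z\Bigl(1\wedge\Bigl(2-\frac{|x-\eps z|}{r_z}\Bigr)_+\Bigr).
\]
On $H^\eps$ both maxima equal $1$, so $\xi=S-1=-W$ there. The gradient of a finite maximum coincides almost everywhere with the gradient of one of the functions involved. Since $r_z\leq1$, this yields
\begin{equation}\label{xi2}
|\xi|^2+|\nabla\xi|^2\lesssim\sum_z\1_{B_{2r_z}(\eps z)}\bigl(r_z^{-2}T^2+|\nabla T|^2\bigr).
\end{equation}
Fix $z$ and let $M^z:=\max_{w\neq z}p_w$. Then $T=S^z-(M^z-p_z)_+$, so that $|T|\leq|S^z|+M^z$. Since $|\nabla p_z|\leq(d-2)p_z/r_z$, we also have
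\[
|\nabla T|\leq|\nabla S^z|+|\nabla M^z|+|\nabla p_z|\1_{p_z<M^z}\leq|\nabla S^z|+|\nabla M^z|+(d-2)\frac{M^z}{r_z}.
\]
Finally, $(M^z)^2\leq\sum_{w\neq z}p_w^2$ and $|\nabla M^z|^2\leq\sum_{w\neq z}|\nabla p_w|^2$. Thus $r_z^{-2}T^2+|\nabla T|^2\lesssim r_z^{-2}A_z+A_z'$, and \eqref{xi2} implies \eqref{xi}.

\smallskip
\emph{Step 3: conclusion.} The Lipschitz function $(W+\xi)u$ vanishes on $\partial D$ and on $H^\eps\cap D$. Therefore $\phi:=e_\eps-\xi u=u_\eps-(W+\xi)u$ belongs to $H^1_0(D^\eps)$. By \eqref{residual} and \eqref{xi},
\[
\|e_\eps\|_{H^1_0(D)}^2=\int\nabla e_\eps\cdot\nabla\phi+\int\nabla e_\eps\cdot\nabla(\xi u)\lesssim X_\eps\bigl(\|e_\eps\|_{H^1_0(D)}+X_\eps\bigr).
\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Annealed estimates (Proof of Theorem \ref{t.main})}

\begin{lem}\label{l.annealed}
We have $\E\bigl[\|S\|_{L^2(D)}^2\bigr]+\E[I_\eps]\lesssim\Theta_\eps^2$.
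\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
The first statement follows from Lemmas \ref{l.quenched} and \ref{l.annealed}, since $\eps^4\lesssim\Theta_\eps^2$ by Lemma \ref{l.Theta}.

Now assume \eqref{moment}; we may take $\beta\leq\beta_*$. Markov's inequality gives $b_\eps\leq\eps^{\frac{d\beta}{d-2}}\E[\rho^{d-2+\beta}]$. Unless $d=4$ and $\beta=2$, we have $\chi(s)\leq C s^{d-2+\beta}$, and hence $\tau_\eps^2\leq C\eps^{\frac{d\beta}{d-2}}\E[\rho^{d-2+\beta}]$. In the remaining case,
\[
\chi(r)\leq\eps^8\rho^4\bigl(1+2|\log\eps|+\log_+(1/\rho)\bigr)\quad\text{and}\quad\rho^4\log_+(1/\rho)\leq1,
\]
so that $\tau_\eps^2\leq C\eps^4|\log\eps|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.annealed}]
Let $x$ satisfy $\dist(x,D)\leq2$. In the lattice case, let $w(x)\in\Z^d$ be defined by $x\in Q_{w(x)}$, and let $\sum'$ be the sum over $\Phi^\eps(D)\setminus\{w(x)\}$. In the Poisson case, let $\sum'$ be the full sum over $\Phi^\eps(D)$. We set
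\[
\hat S:=\sum\nolimits'p_w-C_0\,G*\1_U,\qquad A:=\hat S^2+\sum\nolimits'p_w^2,\qquad A':=|\nabla\hat S|^2+\sum\nolimits'|\nabla p_w|^2,
\]
where in the lattice case the gradient is taken inside each cell.

\smallskip
\emph{Step 1: pointwise bounds.} We claim that, for almost every such $x$,
\begin{equation}\label{pointwise}
\E[A(x)]\lesssim\Theta_\eps^2,\qquad\E[A'(x)]\lesssim1 .
\end{equation}
Let $L:=\operatorname{diam}D+2+\sqrt d$. If the functions $F_s\geq0$ are radial and non-increasing in $|x|$, then
\begin{equation}\label{sumint}
\E\Bigl[\sum\nolimits'F_{r_w}(x-\eps w)\Bigr]\lesssim\eps^{-d}\,\E\Bigl[\int_{B_L}F_r\Bigr].
\end{equation}
In the Poisson case this follows from \eqref{Mecke}. In the lattice case, $w\neq w(x)$ implies $|x-\eps w|\geq\frac\eps2$, and hence $|x-y|\leq(1+\sqrt d)|x-\eps w|$ for $y\in Q_w$. Each term is then at most the average of $F_{r_w}((x-y)/(1+\sqrt d))$ over $y\in Q_w$, which gives \eqref{sumint}.

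We apply \eqref{sumint} to the functions $h_s^2$, $g_s^2$ and $g_s$ of Lemma \ref{l.potential} and obtain
\[
\E\Bigl[\sum\nolimits'p_w^2\Bigr]\lesssim\tau_\eps^2,\qquad\E\Bigl[\sum\nolimits'|\nabla p_w|^2\Bigr]+\E\Bigl[\sum\nolimits'|\nabla p_w|\Bigr]\lesssim1 .
\]
By independence or by \eqref{variance}, it follows that $\Var\hat S\lesssim\tau_\eps^2$ and $\Var\nabla\hat S\lesssim1$. Since $|\nabla G*\1_U|\lesssim1$, we also get $|\E\nabla\hat S|\lesssim1$. It remains to estimate the mean of $\hat S$. As $C_0=c_d\lambda(m_\eps+b_\eps)$, we have
\begin{align*}
\E\hat S(x)={}&\E\Bigl[\sum\nolimits'(h_{r_w}-c_dr_w^{d-2}G)(x-\eps w)\Bigr]-c_d\lambda b_\eps\,G*\1_U(x)\\
&+c_dm_\eps\Bigl(\eps^d\,\E\Bigl[\sum\nolimits'G(x-\eps w)\Bigr]-\lambda\,G*\1_U(x)\Bigr).
\end{align*}
The function $|h_s-c_ds^{d-2}G|$ is at most $(s/|\cdot|)^{d-2}\1_{B_s}$, whose integral is $\lesssim s^d\leq\chi(s)$. By \eqref{sumint}, the first line is $O(\tau_\eps^2+b_\eps)$.

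The second line vanishes in the Poisson case. In the lattice case, let $|x-\eps w|\geq\sqrt d\,\eps$ and expand $G(x-\cdot)$ around $\eps w$. The terms of order one and two integrate to zero on $Q_w$, because the cube is symmetric and $G$ is harmonic. Thus
\[
\Bigl|\eps^dG(x-\eps w)-\int_{Q_w}G(x-y)\,dy\Bigr|\lesssim\eps^{d+3}|x-\eps w|^{-d-1},
\]
and these errors add up to $O(\eps^2)$. The remaining cells, including $Q_{w(x)}$, are bounded in number and contribute $O(\eps^2)$ each. Hence $|\E\hat S|\lesssim\tau_\eps^2+b_\eps+\eps^2\lesssim\Theta_\eps$ by Lemma \ref{l.Theta}. This proves \eqref{pointwise}.

\smallskip
\emph{Step 2: the Poisson process.} Here $\hat S=S$, so \eqref{pointwise} gives the bound on $S$. The functions $A_z$ and $A_z'$ are $A$ and $A'$ evaluated on the configuration with $z$ removed. By \eqref{Mecke} and \eqref{pointwise},
\begin{equation}\label{Ibound}
\E[I_\eps]\lesssim\eps^{-d}\,\E\bigl[r^{d-2}\Theta_\eps^2+r^d\bigr]\leq m\Theta_\eps^2+\tau_\eps^2\lesssim\Theta_\eps^2 .
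\end{equation}

\smallskip
\emph{Step 3: the lattice.} Set $p_w:=0$ for $w\in\Z^d\setminus\Phi^\eps(D)$. Lemma \ref{l.potential} gives
\begin{equation}\label{cell}
\E\int_{Q_w}p_w^2\lesssim\eps^d\tau_\eps^2,\qquad\E\int_{Q_w}|\nabla p_w|^2\lesssim\eps^d .
\end{equation}
Since $S=\hat S+p_w$ on $Q_w$, the bound on $S$ follows from \eqref{pointwise} and \eqref{cell}.

Fix $z\in\Phi^\eps(D)$. On $Q_z$ we have $A_z=A$ and $A_z'=A'$. On $Q_w$ with $w\neq z$ we have $S^z=\hat S+p_w-p_z$, and therefore $A_z\lesssim A+p_w^2$ and $A_z'\lesssim A'+|\nabla p_w|^2$. For $s\in(0,1]$, the ball $B_{2s}(\eps z)$ is contained in $Q_z$ if $s\leq\frac\eps4$, and otherwise meets $\lesssim(s/\eps)^d$ cells. In both cases \eqref{pointwise} and \eqref{cell} yield
\[
\E\int_{B_{2s}(\eps z)}\bigl(s^{-2}A_z+A_z'\bigr)\lesssim s^{d-2}\Theta_\eps^2+s^d .
\]
As $A_z$ and $A_z'$ are independent of $r_z$, we may condition on $r_z=s$. Summing over $z$ gives \eqref{Ibound} again.
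\end{proof}

\section{Proof of Theorem \ref{t.lower}}\label{s.lower}

In this section and the next, constants may also depend on $f$, on the law of $\rho$ and on the ball $B$ below. They never depend on $\eps$ or on the parameter $\ell$.

Let $B\Subset D$ be a ball of radius $R$ such that $u$ has no zero in $\overline B$. Such a ball exists whenever $f\neq0$. Let $B'$ and $B''$ be the concentric balls of radii $\frac R2$ and $\frac R4$. For $0<\ell\leq\frac12\wedge\frac R{16}$, we define
\[
T_\ell g:=g-g(\cdot+8\ell\mathbf e_1),\qquad\psi_\ell(s):=\int_{B_{2\ell}}h_s^2,\qquad\kappa_\ell^2:=\eps^{-d}\,\E\bigl[\psi_\ell(r)\1_{r\leq\ell}\bigr],
\]
where $\mathbf e_1$ is the first coordinate vector. For every constant $a$,
\begin{equation}\label{increment}
\|T_\ell g\|_{L^2(B')}\leq2\|g-a\|_{L^2(B)},\qquad\|T_\ell g\|_{L^2(B')}\leq8\ell\|\nabla g\|_{L^2(B)} .
\end{equation}
Both parts of the theorem rest on the following lemma.

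\begin{lem}\label{l.increment}
If the model is non-periodic, then for $\eps\leq\eps_0(\ell)$
\[
\kappa_\ell^2\lesssim\E\bigl[\|T_\ell(u_\eps/u)\|_{L^2(B')}^2\bigr]+\ell^2\Theta_\eps^2 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.lower}, (a)]
Let $N:=\E[\|u_\eps-u\|_{L^2(D)}^2]$ and take $\eps$ small in terms of $\ell$. We bound in turn the contributions to $\Theta_\eps$ of the small holes, the large holes and the truncation.

By \eqref{psi}, Lemma \ref{l.increment} and \eqref{increment} with $a=1$,
\begin{equation}\label{small}
\eps^{-d}\,\E[\chi(r)\1_{r\leq\ell}]\lesssim\ell^{-1}\kappa_\ell^2\lesssim\ell^{-1}N+\ell\,\Theta_\eps^2 .
\end{equation}

Let $x\in B'$. The number of $z$ with $\eps z\in B_\ell(x)$ and $r_z>\ell$ is a Poisson or binomial variable. Its mean $\mu$ is comparable to $\ell^d\eps^{-d}\P(r>\ell)$, which is at most $\E[\rho^{d-2}\1_{r>\ell}]$ and so tends to $0$. Each such hole covers $x$, so $\P(x\in H^\eps)\geq1-e^{-\mu}\geq\frac\mu2$. As $u_\eps=0$ on $H^\eps$ and $\chi\leq1$, we obtain
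\begin{equation}\label{large}
\eps^{-d}\,\E[\chi(r)\1_{r>\ell}]\leq\eps^{-d}\,\P(r>\ell)\lesssim\ell^{-d}N .
\end{equation}

For fixed $\eps$, the marks $\rho_z\wedge\eps^{-\frac d{d-2}}$ generate the same holes. For them $\tau_\eps$ is unchanged, $b_\eps$ becomes $0$, and $m$ becomes $m_\eps\in[\frac m2,m]$. Let $\hat u$ solve \eqref{Phom} with $\hat C:=c_d\lambda m_\eps$ in place of $C_0$. Theorem \ref{t.main} gives $\E[\|u_\eps-\hat u\|_{L^2(D)}^2]\lesssim\tau_\eps^2$. We test the identity $(-\Delta+\hat C)(\hat u-u)=c_d\lambda b_\eps u$ with a fixed $\zeta\in C_c^\infty(D)$ such that $\int u\zeta\neq0$, and find
\begin{equation}\label{bias}
b_\eps^2\lesssim\|\hat u-u\|_{L^2(D)}^2\lesssim N+\tau_\eps^2 .
\end{equation}

Together, \eqref{small}--\eqref{bias} give $\Theta_\eps^2\lesssim\ell^{-d}N+\ell\,\Theta_\eps^2$. We fix $\ell$ small enough to absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lower}, (b)]
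Fix a ball $B\Subset D$ and $u^0\in C_c^\infty(D)$ with $u^0=1$ on $B$. Let $u^k:=x_ku^0$ for $1\leq k\leq d$, and $f^k:=-\Delta u^k+C_0u^k$ for $0\leq k\leq d$. We write
\[
y:=u^0_\eps,\qquad v^k:=u^k_\eps-x_ky,\qquad\mathcal E:=\sum_{k=1}^d\|v^k\|_{H^1_0(D)} .
\]
For any $V$ we have $v^k=(u^k_\eps-Vu^k)-x_k(u^0_\eps-Vu^0)$. By Poincar\'e's inequality, it thus suffices to prove $\Theta_\eps^2\lesssim\E[\mathcal E^2]$.

\smallskip
\emph{Step 1: $\mathcal E$ controls the oscillation of $F:=y|y|$.} The maximum principle and the energy estimate give $\|y\|_{L^\infty(D)}+\|y\|_{H^1_0(D)}\lesssim1$ for every realization. Since $f^k=x_kf^0-2\partial_ku^0$, we have
\[
-\Delta v^k=2\partial_k(y-u^0)\quad\text{in }D^\eps .
\]
Let $Y\in C_c^\infty(B;\R^d)$. Testing the equation for $y$ with $yY_k^2$ gives
\[
\int\bigl|\nabla(|y|Y_k)\bigr|^2=\int|\nabla(yY_k)|^2=\int f^0yY_k^2+\int y^2|\nabla Y_k|^2\lesssim\|\nabla Y\|_{L^2(B)}^2 .
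\]
We now test the equation for $v^k$ with $|y|Y_k\in H^1_0(D^\eps)$. As $\nabla F=2|y|\nabla y$, and $\nabla u^0=0$ in $B$,
\[
\Bigl|\int_BF\operatorname{div}Y\Bigr|=\Bigl|\sum_{k=1}^d\int\nabla v^k\cdot\nabla(|y|Y_k)\Bigr|\lesssim\mathcal E\,\|\nabla Y\|_{L^2(B)} .
\]
By \eqref{Necas}, $\|F-\bar F\|_{L^2(B)}\lesssim\mathcal E$, where $\bar F$ is the mean of $F$ over $B$.

\smallskip
\emph{Step 2: the increments of $y$.} For $a>0$ and $t\in\R$ we have $\bigl|t|t|-a^2\bigr|\geq\frac a2|t-a|$. On the event $\{\bar F\geq\frac14\}$, we use this and \eqref{increment} with $a=\bar F^{1/2}$ to get $\|T_\ell y\|_{L^2(B')}\lesssim\mathcal E$.

On the complementary event, $\frac34\leq|\bar F-1|\lesssim\|y-u^0\|_{L^2(B)}$. By Theorem \ref{t.main} and Chebyshev's inequality, this event has probability $\lesssim\Theta_\eps^2$. On it we use the bound $\|T_\ell y\|_{L^2(B')}\lesssim\ell$ from \eqref{increment}. Lemma \ref{l.increment} with $f=f^0$ therefore yields
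\begin{equation}\label{kappaE}
\kappa_\ell^2\lesssim\E[\mathcal E^2]+\ell^2\Theta_\eps^2 .
\end{equation}

\smallskip
\emph{Step 3: the large holes.} We may assume $\gamma\leq1$ in \eqref{tail}. Let $\tilde r:=\aeps\rho$ and $q:=d-2+\frac\gamma2$, and fix $s_0\geq1$ with $Ks_0^{-(d-2+\gamma)}\leq\frac12$. For $\eps\leq\eps_0(\ell)$, condition \eqref{tail} implies
\[
\P(\tilde r>\ell)\leq\P(\ell/s_0<\tilde r\leq\ell),\qquad\E[\tilde r^q\1_{\tilde r>\ell}]\lesssim\ell^q\,\P(\tilde r>\ell).
\]
Since $\psi_\ell(s)\gtrsim s^d$ for $s\leq\ell$, it follows that $\eps^{-d}\E[\tilde r^q\1_{\tilde r>\ell}]\lesssim\ell^{q-d}\kappa_\ell^2$. The left-hand side bounds $b_\eps$ and, because $\chi(r)\leq r^{d-1}\leq\tilde r^q$, also $\eps^{-d}\E[\chi(r)\1_{r>\ell}]$. Using $b_\eps^2\leq mb_\eps$, the first inequality in \eqref{small}, and \eqref{kappaE}, we conclude that
\[
\Theta_\eps^2\lesssim\bigl(\ell^{-1}+\ell^{\frac\gamma2-2}\bigr)\kappa_\ell^2\lesssim\ell^{\frac\gamma2-2}\,\E[\mathcal E^2]+\ell^{\frac\gamma2}\Theta_\eps^2 .
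\]
The last term is absorbed for $\ell$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.increment}]
In $B$ we have $S_\eps=1-u_\eps/u+(u_\eps-W_\eps u)/u$. By \eqref{increment} and Theorem \ref{t.main},
\[
\E\bigl[\|T_\ell S_\eps\|_{L^2(B')}^2\bigr]\lesssim\E\bigl[\|T_\ell(u_\eps/u)\|_{L^2(B')}^2\bigr]+\ell^2\Theta_\eps^2 .
\]
It thus suffices to show that
\begin{equation}\label{varlow}
\int_{B'}\Var(T_\ell S_\eps(x))\,dx\gtrsim\kappa_\ell^2 .
\end{equation}
If $s\leq\ell$ and $s\leq|x|\leq2\ell$, then $|x+8\ell\mathbf e_1|\geq3|x|$ and hence $T_\ell h_s(x)\geq\frac23h_s(x)$. By \eqref{psi},
\begin{equation}\label{Th}
\int_{B_{2\ell}\setminus B_s}|T_\ell h_s|^2\gtrsim\psi_\ell(s).
\end{equation}
Note that $B_{2\ell}(x_0)\subset B'$ for all $x_0\in B''$. In the Poisson case, \eqref{varlow} follows from \eqref{variance} and \eqref{Th} by keeping only the centres in $B''$ and the radii $r\leq\ell$.

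In the lattice case, choose $0<t_1<t_2$ with $\P(\rho\leq t_1)>0$ and $\P(\rho\geq t_2)>0$. Let $\rho'$ be an independent copy of $\rho$, with radius $r'$. Then
\[
\Var(T_\ell S_\eps(x))=\tfrac12\sum_z\E\bigl[|T_\ell(h_r-h_{r'})(x-\eps z)|^2\bigr].
\]
On the event $\{\rho'\leq t_1,\ \rho\geq t_2,\ r\leq\ell\}$ we have $h_r-h_{r'}=(1-(\rho'/\rho)^{d-2})h_r$ outside $B_r$, and the prefactor is at least $1-t_1/t_2$. Keeping only the $\gtrsim\eps^{-d}$ centres in $B''$ and using \eqref{Th}, we bound the left-hand side of \eqref{varlow} from below by a multiple of $\eps^{-d}\E[\psi_\ell(r)\1_{\rho\geq t_2,\,r\leq\ell}]$.

It remains to drop the condition $\rho\geq t_2$. If $\Psi\geq0$ is non-decreasing and $t$ is so large that $\P(t_2\leq\rho\leq t)\geq\frac12\P(\rho\geq t_2)$, then
\begin{equation}\label{monotone}
\E[\Psi(\rho)\1_{\rho<t_2}]\leq\Psi(t_2)\lesssim\E[\Psi(\rho)\1_{t_2\leq\rho\leq t}].
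\end{equation}
We apply this with $\Psi(\rho)=\psi_\ell(r)$ and $t=\ell\eps^{-\frac d{d-2}}$ to obtain \eqref{varlow}.
\end{proof}

\section{Proof of Theorem \ref{t.local}}\label{s.local}

Both parts follow by comparing the two correctors. Let $Z:=\Wl-W_\eps$.

\begin{proof}[Proof of Theorem \ref{t.local}, (a)]
We may assume $\beta\leq d-2$, and we set $\alpha:=\eps^{\frac\beta{d-2}}\geq\eps$. Theorem \ref{t.main} gives $\Theta_\eps\lesssim\alpha$, and \eqref{moment} gives
\begin{equation}\label{alpha}
\eps^{-d}\,\E\bigl[r^{d-2}(r/\eps)^\beta\bigr]+\E[\rho^{d-2}\1_{r>\eps}]\lesssim\alpha^2 .
\end{equation}
For $r_z\leq\eps$, let $k_z:=(r_z/\eps)^{d-2}h_\eps(\cdot-\eps z)$ and $q_z:=p_z-k_z-\hat p_z\1_{z\text{ good}}$. Then $Z=Z_1+Z_2+Z_3$ with
\[
Z_1:=\sum_{r_z>\eps}p_z,\qquad Z_2:=\sum_{r_z\leq\eps}k_z-C_0\,G*\1_{U^\eps},\qquad Z_3:=\sum_{r_z\leq\eps}q_z .
\]
These functions vanish at infinity. By Theorem \ref{t.main} and Sobolev's inequality, it suffices to prove that $\E[\|\nabla Z_i\|_{L^2}^2]\lesssim\alpha^2$, with norms taken over $\R^d$.

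\smallskip
\emph{The term $Z_1$.} Since $p_w\leq c_dr_w^{d-2}G(\cdot-\eps w)$ and $G$ is superharmonic, for $z\neq w$ we have
\[
\int\nabla p_z\cdot\nabla p_w=c_dr_z^{d-2}\int p_w(\eps z+\cdot)\,d\sigma_{r_z}\leq c_d^2\,r_z^{d-2}r_w^{d-2}\,G(\eps z-\eps w).
\]
For both processes, $\E[\sum_{z\neq w}G(\eps z-\eps w)]\lesssim\eps^{-2d}$. By \eqref{alpha}, the diagonal terms contribute $\lesssim\alpha^2$ and the others $\lesssim\alpha^4$.

\smallskip
\emph{The term $Z_2$.} We have $\|\nabla k_z\|_{L^2}^2=c_dr_z^{d-2}(r_z/\eps)^{d-2}$. Independence or \eqref{variance}, together with \eqref{alpha}, gives $\int\Var\nabla Z_2\lesssim\alpha^2$. With $\bar m:=\E[\rho^{d-2}\1_{r\leq\eps}]$, the mean satisfies
\[
-\Delta\,\E Z_2=c_d\lambda\bar m\,(\nu-\1_{U^\eps})-c_d\lambda(m-\bar m)\1_{U^\eps}.
\]
Here $\nu:=\1_D*\sigma_\eps$ in the Poisson case and $\nu:=\eps^d\sum_z\sigma_\eps(\cdot-\eps z)$ in the lattice case. For $\zeta\in C_c^\infty(\R^d)$,
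\[
\Bigl|\int\zeta\,d\nu-\int_{U^\eps}\zeta\Bigr|\lesssim\eps\|\nabla\zeta\|_{L^2}.
\]
In the Poisson case this follows from $\|\zeta*\sigma_\eps-\zeta\|_{L^2}\leq\eps\|\nabla\zeta\|_{L^2}$. In the lattice case, the trace and Poincar\'e inequalities bound the difference between the means of $\zeta$ on $\partial B_\eps(\eps z)$ and on $Q_z$ by $C\eps^{1-\frac d2}\|\nabla\zeta\|_{L^2(B_{\sqrt d\eps}(\eps z))}$, and we sum using the Cauchy--Schwarz inequality. As $0\leq m-\bar m\lesssim\alpha^2$, duality gives $\|\nabla\E Z_2\|_{L^2}\lesssim\eps+\alpha^2\lesssim\alpha$.

\smallskip
\emph{The term $Z_3$.} We have $p_z-k_z=(p_z-(r_z/\eps)^{d-2})_+$, so $q_z$ is supported in $\overline{B_\eps(\eps z)}$. If $z$ is good, then $\theta_z\leq\frac12$. In this case $\nabla q_z$ equals $-\frac{\theta_z}{1-\theta_z}\nabla p_z$ in $B_{R_z}(\eps z)$ and $\nabla p_z$ in the rest of $B_\eps(\eps z)$, whence $\|\nabla q_z\|_{L^2}^2\lesssim r_z^{d-2}\theta_z$. If $z$ is not good, then $r_z\gtrsim R_z$ and $\|\nabla q_z\|_{L^2}^2\leq c_dr_z^{d-2}$. In both cases $\|\nabla q_z\|_{L^2}^2\lesssim r_z^{d-2}(r_z/R_z)^\beta$. With $N_z:=\#\{w\in\Phi:|w-z|\leq2\}$, we obtain
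\[
\|\nabla Z_3\|_{L^2}^2\leq\sum_{r_z\leq\eps}N_z\|\nabla q_z\|_{L^2}^2\lesssim\sum_zr_z^{d-2}\Bigl(\frac{r_z}\eps\Bigr)^\beta N_z\Bigl(\frac\eps{R_z}\Bigr)^\beta .
\]
For the lattice, $N_z(\eps/R_z)^\beta\lesssim1$. For a point $z$ added to the Poisson process, $N_z$ has bounded moments of all orders and $\P(R_z<t\eps)\lesssim t^d$. Since $\beta<d$, H\"older's inequality gives $\E[N_z(\eps/R_z)^\beta]\lesssim1$. The marks are independent of $\Phi$, so \eqref{Mecke} and \eqref{alpha} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.local}, (b)]
Let $B$ be as in Section \ref{s.lower}. Since $Zu=(u_\eps-W_\eps u)-(u_\eps-\Wl u)$, Theorem \ref{t.main} gives
\[
\E\bigl[\|\nabla Z\|_{L^2(B)}^2\bigr]\lesssim\E\bigl[\|u_\eps-\Wl u\|_{H^1_0(D)}^2\bigr]+\Theta_\eps^2 .
\]
For $x\in B$, the vector $\nabla\Wl(x)$ depends only on the marked points with $|\eps z-x|\leq2\eps$. Let $J$ be the set of $z$ with $2\eps<|\eps z-x|\leq(3+\sqrt d)\eps$; for small $\eps$ this annulus lies in $D$. Then $\nabla Z(x)$ is the sum of $\sum_{z\in J}\nabla p_z(x)$ and of an independent vector, so that
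\[
\E[|\nabla Z(x)|^2]\geq\Var\Bigl(\sum_{z\in J}\nabla p_z(x)\Bigr).
\]
If $z\in J$ and $r_z\leq\eps$, then $\nabla p_z(x)=c_d\eps^d\rho_z^{d-2}\nabla G(x-\eps z)$, whose length is comparable to $\eps\rho_z^{d-2}$. In the Poisson case, \eqref{variance} shows that the variance is $\gtrsim\eps^2\E[\rho^{2(d-2)}\1_{r\leq\eps}]$.

In the lattice case $J\neq\emptyset$. Comparing with an independent copy on the event $\{\rho'\leq t_1,\ \rho\geq t_2,\ r\leq\eps\}$, as in the proof of Lemma \ref{l.increment}, gives the lower bound $c\,\eps^2\E[\rho^{2(d-2)}\1_{\rho\geq t_2,\,r\leq\eps}]$. By \eqref{monotone} we may drop the condition $\rho\geq t_2$. Integration over $x\in B$ ends the proof.
\end{proof}

\section{Auxiliary results}\label{s.aux}

\begin{lem}\label{l.potential}
Let $s\in(0,1]$ and $g_s(x):=s^{d-2}(s\vee|x|)^{1-d}$. Then $s^d\leq\chi(s)\leq s^{d-1}$ and
\[
-\Delta h_s=c_ds^{d-2}\sigma_s,\qquad\int|\nabla h_s|^2=c_ds^{d-2},\qquad|\nabla h_s|\leq(d-2)g_s\leq(d-2)\frac{h_s}s .
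\]
For $L\geq2$, with constants depending on $d$ and $L$,
\[
\int_{B_L}h_s^2\lesssim\chi(s),\qquad\int_{B_L}(g_s+g_s^2)\lesssim s^{d-2}.
\]
Finally, if $s\leq\ell\leq1$, then
\begin{equation}\label{psi}
\int_{B_{2\ell}\setminus B_s}h_s^2\gtrsim\int_{B_{2\ell}}h_s^2\gtrsim s^d\vee\ell\chi(s).
\end{equation}
\end{lem}

\begin{proof}
The identities and pointwise bounds follow from the definitions, and the integrals are computed in polar coordinates. In particular, $\int_{B_{2\ell}\setminus B_s}h_s^2$ is a constant multiple of $s^{2(d-2)}\int_s^{2\ell}t^{3-d}\,dt$. This is comparable to $s^2\ell$ if $d=3$, to $s^4\log(e\ell/s)$ if $d=4$, and to $s^d$ if $d\geq5$. In each case it is $\gtrsim|B_s|$. For $d=4$ we also use $\log(e/s)\leq\log(e\ell/s)\log(e/\ell)\leq\ell^{-1}\log(e\ell/s)$.
\end{proof}

\begin{lem}\label{l.Theta}
We have $\tau_\eps^2\leq m$, $b_\eps\leq m$ and $\eps^4\lesssim\Theta_\eps^2$.
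\end{lem}

\begin{proof}
The first bound follows from $\chi(s)\leq s^{d-2}$, and the second from the definition. Let $a:=2\wedge\frac d{d-2}$, so that $\chi(s)\geq s^{a(d-2)}$ and $d(a-1)\leq4$. Jensen's inequality gives $\tau_\eps^2\geq\eps^{d(a-1)}m_\eps^a\geq\eps^4m_\eps^a$. Since $m_\eps+b_\eps=m$, one of $m_\eps$ and $b_\eps$ is at least $\frac m2$.
\end{proof}

We close with the standard facts used above. Let $\omega=\{(z,\rho_z)\}_{z\in\Phi}$ with $\Phi=\mathrm{Poi}(\lambda)$, and let $\rho$ be independent of $\omega$. The Mecke formula \cite[Chapter 4]{LP} states that, for measurable $F\geq0$,
\begin{equation}\label{Mecke}
\E\Bigl[\sum_zF\bigl(\eps z,\rho_z,\omega\setminus\{(z,\rho_z)\}\bigr)\Bigr]=\lambda\eps^{-d}\int_D\E[F(y,\rho,\omega)]\,dy .
\end{equation}
It implies that, for scalar or vector valued $F$ with finite right-hand side,
\begin{equation}\label{variance}
\Var\Bigl(\sum_zF(\eps z,\rho_z)\Bigr)=\lambda\eps^{-d}\int_D\E\bigl[|F(y,\rho)|^2\bigr]\,dy .
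\end{equation}
Finally, let $B$ be a ball and let $F\in L^2(B)$ have mean $\bar F$. The solvability of the divergence equation in $H^1_0(B)$ \cite[Theorem III.3.1]{Ga} gives Ne\v cas' inequality
\begin{equation}\label{Necas}
\|F-\bar F\|_{L^2(B)}\leq C(d)\sup\Bigl\{\int_BF\operatorname{div}Y\ :\ Y\in C_c^\infty(B;\R^d),\ \|\nabla Y\|_{L^2(B)}\leq1\Bigr\}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{BF} M. Biskup and R. Fukushima, \emph{Eigenvalue fluctuations for the crushed ice problem}, arXiv:2610.18013 (2026).
\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, in: Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar, Vol. II, Pitman, 1982.
\bibitem{FOT} R. Figari, E. Orlandi and S. Teta, \emph{The Laplacian in regions with many small obstacles: fluctuations around the limit operator}, J. Stat. Phys. 41 (1985).
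\bibitem{Ga} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations}, 2nd ed., Springer, 2011.
\bibitem{G} A. Giunti, \emph{Convergence rates for the homogenization of the Poisson problem in randomly perforated domains}, Netw. Heterog. Media 16 (2021). Cited from arXiv:2007.13386.
\bibitem{GHV} A. Giunti, R. H\"ofer and J. J. L. Vel\'azquez, \emph{Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes}, Comm. Partial Differential Equations 43 (2018); arXiv:1803.10214.
\bibitem{HJ} R. M. H\"ofer and J. Jansen, \emph{Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains}, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2004.04111.
\bibitem{KM} H. Kacimi and F. Murat, \emph{Estimation de l'erreur dans des probl\`emes de Dirichlet o\`u appara\^it un terme \'etrange}, in: Partial differential equations and the calculus of variations, Vol. II, Birkh\"auser, 1989.
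\bibitem{KP} A. Khrabustovskyi and O. Post, \emph{Operator estimates for the crushed ice problem}, Asymptot. Anal. 110 (2018); arXiv:1710.03080.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.
\bibitem{MK} V. A. Marchenko and E. Ya. Khruslov, \emph{Boundary value problems in domains with a fine-grained boundary}, Naukova Dumka, 1974.
\bibitem{PV} G. C. Papanicolaou and S. R. S. Varadhan, \emph{Diffusion in regions with many small holes}, in: Stochastic differential systems, Springer, 1980.
\bibitem{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. 18 (1975), 27--59.
\bibitem{S} N. Sato, \emph{Homogenization for the Poisson equation in domains perforated by random closed sets}, arXiv:2602.19579 (2026).
\end{thebibliography}

\end{document}
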